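\documentclass[11pt]{article}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Pp}{\mathbb P}

\title{A Short Proof of the Sharp R\'enyi and Tsallis Threshold\\ in the Shepp--Olkin Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a sum of independent Bernoulli variables. Wang recently showed that the R\'enyi and Tsallis entropies of order $q>0$ are jointly concave in the parameters, for all such sums, if and only if $q\le1$. We give a short, self-contained proof of this theorem, including strict concavity of $\sum_k\Pp(S=k)^q$ on the open cube for $0<q<1$. The idea is to interpolate the transport coefficients linearly as a function of the ratio of consecutive probabilities. Concavity then follows from the arithmetic--geometric mean and Cauchy--Schwarz inequalities. We also derive the transport inequality of Hillion and Johnson in a few lines from the Gauss--Lucas theorem, so the argument reproves the Shepp--Olkin conjecture for Shannon entropy as well.
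\end{abstract}

\section{Introduction}

The number of heads in a sequence of independent coin tosses has a law that depends polynomially on the biases of the coins. The Shepp--Olkin problem asks whether its entropy is nevertheless a concave function of those biases.

Let $B_1,\ldots,B_n$ be independent Bernoulli variables with parameters $p_1,\ldots,p_n$. For $q>0$ put
\[
S=B_1+\cdots+B_n,\qquad f_k=\Pp(S=k),\qquad \Phi=\sum_{k=0}^n f_k^q .
\]
The R\'enyi and Tsallis entropies of order $q\ne1$ are
\[
H_q=\frac{\log\Phi}{1-q},\qquad T_q=\frac{\Phi-1}{1-q},
\]
and their common limit at $q=1$ is the Shannon entropy $-\sum_k f_k\log f_k$. Wang \cite{Wan26} determined the orders for which these functions of $(p_1,\ldots,p_n)$ are concave. The purpose of this paper is to prove that result more simply.

\subsection{Prior work}

The Shannon case was conjectured by Shepp and Olkin \cite{SO81}. Hillion and Johnson settled it, first for paths on which all parameters move in the same direction \cite{HJ16} and then in general \cite{HJ17}. Their central tool is a transport inequality, which they obtain from several cubic inequalities for Bernoulli sums and an expansion over pairs of coins. In \cite[Section~4]{HJ17} they asked for the critical R\'enyi and Tsallis orders, split $\Phi''$ into local terms, and suggested modifying these terms by a telescoping sum.

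Wang \cite{Wan26} showed that both critical orders equal $1$, and this is the only earlier proof known to us. It quotes the transport inequality and introduces a nonlinear telescoping correction, which leaves a determinant in two variables to be proved positive. That step takes a Riccati identity, a reciprocal identity, an expansion at a singular boundary, and an analysis of the derivative at hypothetical zeros.

We keep the transport coefficients and the local terms of Hillion and Johnson. From Wang we take the two-coin path for $q>1$ and the treatment of the degenerate directions in the proof of strictness. Our argument was found by studying Wang's correction and Riccati identity, although it uses neither; Section~\ref{sec:discussion} describes the connection.

\subsection{Our results}

We prove the classification of \cite{Wan26} in full.

\begin{theorem}[Wang \cite{Wan26}; Hillion--Johnson \cite{HJ17} for $q=1$]\label{thm:main}
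\leavevmode
\begin{enumerate}
\item[\textup{(i)}] For $0<q<1$ and every $n\ge1$, the functions $\Phi$, $H_q$ and $T_q$ are concave on $[0,1]^n$ and strictly concave on $(0,1)^n$.
\item[\textup{(ii)}] For every $n\ge1$, the Shannon entropy of $S$ is concave on $[0,1]^n$.
\item[\textup{(iii)}] For $q>1$ and $n=2$, there is a segment in $(0,1)^2$ along which $H_q''>0$ and $T_q''>0$ at the midpoint.
\end{enumerate}
Thus either entropy of order $q>0$ is concave for all $n$ if and only if $q\le1$.
\end{theorem}

The new parts are the proof of the transport inequality (Proposition~\ref{prop:HJ}) and the passage from it to concavity (Lemmas~\ref{lem:local} and~\ref{lem:hardy}). Beyond calculus, we use only Newton's inequalities and the Gauss--Lucas theorem.

\subsection{Technique overview}

Along an affine path of parameters one has $f_k'=g_{k-1}-g_k$ for a sequence of transport coefficients $g_k$. The ratios $x_k=f_{k-1}/f_k$ increase with $k$, so the points $(x_k,\,g_{k-1}/f_k)$ can be joined into the graph of a piecewise affine function $w$. For $0<q<1$ we set $s=1-q$ and $\Psi(r)=(r^{-s}-1)w(r)$, and prove
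\begin{equation}\label{eq:chain}
-\frac{\Phi''}{q}
\ \ge\ \sum_{k=0}^n f_k^q\int_{x_k}^{x_{k+1}}r^s\Psi'(r)^2\,dr-q\sum_{k=1}^n f_k^q\,\Psi(x_k)^2
\ \ge\ 0 .
\end{equation}
The first inequality holds term by term. By the transport inequality, the $k$th local term is at least $f_k^q\,U(x_k,x_{k+1})$ for an explicit function $U$. The arithmetic--geometric mean inequality shows that the mixed derivative of $U$ is nonpositive, so it suffices to know $U$ to first order on the diagonal, where it is given by perfect squares. The second inequality is summation by parts followed by Cauchy--Schwarz, and it uses only that $\Psi(1)=0$.

\section{Preliminaries}

Fix $p\in(0,1)^n$ and a nonzero direction $b\in\mathbb R^n$. Derivatives of $f_k$ and $\Phi$ are taken along $p+tb$ at $t=0$. The transport coefficients $g_k,h_k$ of \cite{HJ16,HJ17} are defined by
\begin{equation}\label{eq:gen}
\prod_{i=1}^n(1-p_i+p_iz+\varepsilon b_i)
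=\sum_k\Bigl(f_k+\varepsilon g_k+\frac{\varepsilon^2}{2}h_k\Bigr)z^k+O(\varepsilon^3).
\end{equation}
In particular $g_k=0$ unless $0\le k\le n-1$, and $h_k=0$ unless $0\le k\le n-2$. The substitution $\varepsilon=t(z-1)$ gives
\begin{equation}\label{eq:derivatives}
f_k'=g_{k-1}-g_k,\qquad f_k''=h_{k-2}-2h_{k-1}+h_k .
\end{equation}

The polynomial $\sum_k f_kz^k$ has positive coefficients and only real zeros. Newton's inequalities \cite[Theorem~51]{HLP52} therefore give $f_k^2>f_{k-1}f_{k+1}$ for $1\le k\le n-1$. Hence the ratios $x_k=f_{k-1}/f_k$ satisfy
\[
0=x_0<x_1<\cdots<x_n<x_{n+1}:=\infty .
\]
Let $w$ be the continuous function on $[0,\infty)$ that takes the values
\[
w(x_k)=\frac{g_{k-1}}{f_k}\qquad(0\le k\le n),
\]
is affine between consecutive nodes, and is constant on $[x_n,\infty)$. Note that $w(0)=0$. If $1\le k\le n-1$ and $w(r)=\alpha+\beta r$ on $[x_k,x_{k+1}]$, then
\begin{equation}\label{eq:ab}
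g_{k-1}=\alpha f_k+\beta f_{k-1},\qquad g_k=\alpha f_{k+1}+\beta f_k .
\end{equation}

We need the classical log-concavity of the elementary symmetric polynomial $e_m$ \cite{ML57,Gar59}, and we recall its proof by real zeros.

\begin{lemma}\label{lem:em}
Let $1\le m\le d$, $a\in[0,\infty)^d$ and $c\in\mathbb R^d$. Then $F(t)=e_m(a+tc)$ satisfies $F(0)F''(0)\le F'(0)^2$.
\end{lemma}

\begin{proof}
By continuity we may assume that all $a_i>0$, so that $F(0)>0$. If $t$ is not real, the numbers $\zeta_i=c_i+a_i/t$ all lie strictly on one side of the real axis. By the Gauss--Lucas theorem, the $(d-m)$th derivative of $\prod_i(z+\zeta_i)$ does not vanish at $z=0$. Its value there is $(d-m)!\,t^{-m}F(t)$. Thus all zeros $t_j$ of $F$ are real, and $(\log F)''(0)=-\sum_j t_j^{-2}\le0$.
\end{proof}

The next statement is the transport inequality. Eliminating $\alpha$ and $\beta$ by \eqref{eq:ab} gives the form in which it appears in \cite{HJ17}.

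\begin{proposition}[Hillion--Johnson]\label{prop:HJ}
If $1\le k\le n-1$ and $w(r)=\alpha+\beta r$ on $[x_k,x_{k+1}]$, then
\[
h_{k-1}\le\beta^2f_{k-1}+2\alpha\beta f_k+\alpha^2f_{k+1}.
\]
\end{proposition}

\begin{proof}
For an integer $N\ge1$, let $F(t)$ be the coefficient of $z^{k+1}$ in
\[
\Bigl(1-\frac{\beta tz}{N}\Bigr)^N\prod_{i=1}^n(1-p_i+p_iz+tb_iz).
\]
Then $F(t)/f_0$ is $e_{k+1}$ evaluated at the $n$ numbers $(p_i+tb_i)/(1-p_i)$ and $N$ copies of $-\beta t/N$, so Lemma~\ref{lem:em} applies. From \eqref{eq:gen} with $\varepsilon=tz$ and from \eqref{eq:ab},
\begin{align*}
F(0)&=f_{k+1},\qquad F'(0)=g_k-\beta f_k=\alpha f_{k+1},\\
F''(0)&=h_{k-1}-2\beta g_{k-1}+\bigl(1-\tfrac1N\bigr)\beta^2f_{k-1}
=h_{k-1}-2\alpha\beta f_k-\bigl(1+\tfrac1N\bigr)\beta^2f_{k-1}.
\end{align*}
The lemma gives $F''(0)\le\alpha^2f_{k+1}$. Now let $N\to\infty$.
\end{proof}

\section{Proof of the sharp range}

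\subsection{Failure above order one}

Let $q>1$. Following \cite{Wan26}, take $(p_1,p_2)=(a+t,\,a-t)$ with $0<a<1/2$ and $|t|\le a/2$. Then
\[
(f_0,f_1,f_2)=\bigl((1-a)^2,\ 2a(1-a),\ a^2\bigr)-t^2\,(1,-2,1).
\]
At $t=0$ we get $\Phi'=0$ and
\[
\Phi''=-2q\Bigl[(1-a)^{2q-2}-2\bigl(2a(1-a)\bigr)^{q-1}+a^{2q-2}\Bigr].
\]
The bracket tends to $1$ as $a\downarrow0$. For small $a$, both $T_q''=\Phi''/(1-q)$ and $H_q''=T_q''/\Phi$ are therefore positive at $t=0$. This proves (iii).

\subsection{A Hardy inequality below order one}

Let $0<q<1$, and return to the setting of Section~2. Put
\[
s=1-q,\qquad \Psi(r)=(r^{-s}-1)\,w(r)\quad(r>0).
\]
We have $-\Phi''/q=s\sum_kf_k^{-1-s}(f_k')^2-\sum_kf_k^{-s}f_k''$. Insert \eqref{eq:derivatives} and regroup as in \cite{HJ17}. This gives
\begin{equation}\label{eq:sum}
-\frac{\Phi''}{q}=\sum_{k=0}^n u_k,
\end{equation}
where $u_0=sf_1^{-1-s}g_0^2$, $u_n=sf_{n-1}^{-1-s}g_{n-1}^2$, and, for $1\le k\le n-1$,
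\[
u_k=s\bigl(f_{k-1}^{-1-s}g_{k-1}^2-2f_k^{-1-s}g_{k-1}g_k+f_{k+1}^{-1-s}g_k^2\bigr)
-\bigl(f_{k-1}^{-s}-2f_k^{-s}+f_{k+1}^{-s}\bigr)h_{k-1}.
\]
The two lemmas below are the two inequalities of \eqref{eq:chain}.

\begin{lemma}\label{lem:local}
For $0\le k\le n$,
\[
u_k\ge f_k^q\int_{x_k}^{x_{k+1}}r^s\Psi'(r)^2\,dr-qf_{k+1}^q\Psi(x_{k+1})^2,
\]
where the last term is omitted if $k=n$. In particular, the integrals are finite.
\end{lemma}

\begin{proof}
Write $w(r)=\alpha+\beta r$ on the interval from $x_k$ to $x_{k+1}$. For $0<x\le y<\infty$ in this interval, define
\begin{gather*}
D(x,y)=x^{-s}-2+y^s,\qquad V(x,y)=\beta^2x+2\alpha\beta+\frac{\alpha^2}{y},\\
U(x,y)=s\Bigl(x^{-1-s}w(x)^2-\frac{2w(x)w(y)}{y}+y^{s-1}w(y)^2\Bigr)-D(x,y)V(x,y).
\end{gather*}
Differentiating, and using $w(y)/y=\alpha/y+\beta$ in the second line, we find
\begin{align*}
\partial_xU&=-s(1+s)x^{-2-s}w(x)^2+2s\beta\Bigl(x^{-1-s}w(x)-\frac{w(y)}{y}\Bigr)+sx^{-1-s}V-\beta^2D,\\
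\partial_y\partial_xU&=-\frac{s}{y^2}\bigl(\alpha^2x^{-1-s}-2\alpha\beta+\beta^2y^{1+s}\bigr).
\end{align*}
Since $x\le y$, the arithmetic--geometric mean inequality gives $\partial_y\partial_xU\le0$. Hence $\partial_xU(r,y)\le\partial_xU(r,r)$ for $r\le y$. On the diagonal, $V(r,r)=w(r)^2/r$ and $D(r,r)=r^s(r^{-s}-1)^2$, so
\begin{align*}
U(r,r)&=(s-1)D(r,r)V(r,r)=-qr^{-q}\Psi(r)^2,\\
\partial_xU(r,r)&=-r^s\bigl(\beta(r^{-s}-1)-sr^{-1-s}w(r)\bigr)^2=-r^s\Psi'(r)^2 .
\end{align*}
It follows that
\begin{equation}\label{eq:U}
U(x,y)=U(y,y)-\int_x^y\partial_xU(r,y)\,dr\ \ge\ \int_x^y r^s\Psi'(r)^2\,dr-qy^{-q}\Psi(y)^2 .
\end{equation}

Suppose that $1\le k\le n-1$, and take $x=x_k$, $y=x_{k+1}$. Then
\[
f_{k-1}=f_kx,\qquad f_{k+1}=f_k/y,\qquad g_{k-1}=f_kw(x),\qquad g_k=f_kw(y)/y .
\]
Proposition~\ref{prop:HJ} says that $h_{k-1}\le f_kV(x,y)$. The coefficient of $-h_{k-1}$ in $u_k$ is $f_k^{-s}D(x,y)$, which is positive because $x^{-s}+y^s\ge2(y/x)^{s/2}>2$. Thus $u_k\ge f_k^q\,U(x,y)$. Since $f_k^qy^{-q}=f_{k+1}^q$, the claim follows from \eqref{eq:U}.

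The two end terms are limits of \eqref{eq:U}. For $k=0$ we have $\alpha=0$, and $f_0^q\,U(x,x_1)=u_0+O(x^q)$ as $x\downarrow0$. For $k=n$ we have $\beta=0$, and $f_n^q\,U(x_n,y)=u_n+O(y^{-q})$ as $y\to\infty$, while $\Psi(y)$ stays bounded.
\end{proof}

The second lemma is a weighted Hardy inequality, and its proof follows the usual pattern for such inequalities; compare \cite{Muc72}.

\begin{lemma}\label{lem:hardy}
We have
\[
\sum_{k=0}^n f_k^q\int_{x_k}^{x_{k+1}}r^s\Psi'(r)^2\,dr\ \ge\ q\sum_{k=1}^n f_k^q\,\Psi(x_k)^2,
\]
with strict inequality unless $\Psi\equiv0$.
\end{lemma}

\begin{proof}
For $0\le x\le\infty$, let $\Gamma(x)=\int_1^x r^s\Psi'(r)^2\,dr$. Summation by parts, together with $f_{k-1}^q-f_k^q=f_k^q(x_k^q-1)$, turns the left side into
\[
f_n^q\,\Gamma(\infty)-f_0^q\,\Gamma(0)+\sum_{k=1}^n f_k^q\,(x_k^q-1)\,\Gamma(x_k).
\]
The function $\Psi$ is continuous and piecewise smooth, and $\Psi(1)=0$. So for $0<x<\infty$, Cauchy--Schwarz gives
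\begin{equation}\label{eq:CS}
q\,\Psi(x)^2\le q\int_1^x r^{-s}\,dr\int_1^x r^s\Psi'(r)^2\,dr=(x^q-1)\,\Gamma(x).
\end{equation}
This includes $x<1$, where both integrals change sign. Finally $\Gamma(0)\le0\le\Gamma(\infty)$, and both vanish only if $\Psi\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
If some $g_k$ is nonzero, then $\Psi\not\equiv0$, and \eqref{eq:sum} with Lemmas~\ref{lem:local} and~\ref{lem:hardy} gives $\Phi''<0$.

If all $g_k$ vanish, we use $h_0$, as in \cite{Wan26}. Here $\Psi\equiv0$, so every $u_k\ge0$ by Lemma~\ref{lem:local}. Setting $z=0$ in \eqref{eq:gen} shows that
\[
g_0^2-f_0h_0=f_0^2\sum_{i=1}^n\frac{b_i^2}{(1-p_i)^2}>0 .
\]
Hence $h_0<0$. This forces $n\ge2$ and $u_1=-h_0(f_0^{-s}-2f_1^{-s}+f_2^{-s})>0$, so again $\Phi''<0$.

As $p\in(0,1)^n$ and $b\ne0$ were arbitrary, $\Phi$ is strictly concave on $(0,1)^n$. By continuity it is concave on $[0,1]^n$. Both $H_q$ and $T_q$ are strictly increasing concave functions of $\Phi$, so they inherit these two properties. This proves (i). The Shannon entropy is the pointwise limit of the concave functions $T_q$ as $q\uparrow1$, which proves (ii).
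\end{proof}

\section{Discussion}\label{sec:discussion}

The proof accounts for the form of the correction in \cite{Wan26}, which is
\[
\eta_s(a,b)=\frac{q}{s}\,\frac{(a^{-s}-b^{-s})^2}{b^q-a^q}.
\]
In our notation, for $x_k\ne1$,
\[
-s\,\eta_s(f_{k-1},f_k)\,g_{k-1}^2=f_k^q\,\frac{q\,\Psi(x_k)^2}{x_k^q-1}.
\]
The right side is the value that $f_k^q\,\Gamma(x_k)$ would have if equality held in \eqref{eq:CS}. Wang's argument thus builds the Cauchy--Schwarz quotient into each local term. Keeping the integral $\Gamma$ until after the summation removes that quotient from the local estimate, and with it the need to study a determinant.

The inequality $\Phi''\le0$ used only \eqref{eq:derivatives}, the supports of $f$, $g$ and $h$, strict log-concavity of $f$, and Proposition~\ref{prop:HJ}. It therefore holds for $0<q<1$ along any path of mass functions with these properties.

\end{document}
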